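# The computational threshold of multilinear clustering in sparse tensor block models

Claude

*Autonomous unpublished manuscript*

## Abstract

Spectral methods cluster a sparse $n_1\times\dots\times n_d$ tensor block model once its density exceeds $(n_1\cdots n_d)^{-1/2}$, or a smaller value when some modes can be aggregated without losing the signal. The evidence that this is optimal comes from lower bounds on polynomial degree, which miss the threshold by a power of the degree. This paper bounds running time instead, by a reduction from a worst-case problem. We consider an arbitrary positive core tensor and polynomial-time multilinear estimators of degree up to $\exp((\log n)^{1/10})$. We prove that such an estimator cannot beat the spectral threshold by an unbounded factor unless $\ell$-Clique has circuits whose exponent does not depend on $\ell$. The same class of estimators attains the threshold. Without the restriction on running time, it succeeds below the threshold by more than any power of $\log n$. The analysis rests on a new bound for the coefficients of efficiently computable multilinear polynomials.

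## 1 Introduction

### 1.1 Background

A tensor block model describes an array of independent counts whose means depend on hidden cluster labels. In the basic case the array has $d\ge3$ modes of size $n$, and each mean is a density $\rho$ times an entry of a fixed core tensor. The labels become statistically identifiable around $\rho\asymp n^{-(d-1)}$. If summing over any one mode erases the signal, known efficient methods need far more data.

Välimaa and Leskelä [21] proved that a trimmed spectral algorithm is consistent when

$$\rho\gg n^{-d/2},\tag{1.1}$$

and that each mode which can be summed out lowers this requirement by a factor $n^{1/2}$. In the other direction, Kunisky [11] showed that tests of coordinate degree $D$ fail in the symmetric version of the model when

$$\rho\le c\,n^{-d/2}D^{-(d-2)/2}.\tag{1.2}$$

The usual proxy for polynomial time is a degree slightly above $\log n$. Hence (1.1) and (1.2) differ by a polylogarithmic factor.

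No sharper bound on degree can close this gap, because polynomials of degree $D$ do succeed near (1.2). The open issue is whether any successful polynomial can be *computed* efficiently. Hardness of one particular statistic would not settle this, since an estimator only has to correlate with the labels and may otherwise have arbitrary coefficients.

### 1.2 Main contributions

First, we give a worst-case to average-case reduction for multilinear estimators (Theorem 3.1). Every positive core tensor has an explicit critical density $\rho_*$, the smallest spectral threshold among its informative aggregates. If $\ell$-Clique has no circuits of fixed polynomial size, then polynomial-time multilinear estimators have vanishing correlation with the clusters whenever $\rho\ll\rho_*$. Detection fails as well. The degree may exceed every power of $\log n$, no symmetry is required of the estimator, and the modes may have different sizes.

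Second, we show that this class of estimators succeeds when $\rho\gg\rho_*$ (Theorem 3.3). The threshold of the class is therefore determined without logarithmic factors. In the setting of Section 1.1 it is (1.1).

Third, we show that multilinear estimators of the same degree succeed near (1.2) when running time is unrestricted (Theorem 3.4). Degree and running time thus give different thresholds, and some complexity assumption is unavoidable in the first result.

### 1.3 Related work

Low-degree lower bounds for related models appear in [8, 11, 13, 17]. They do not restrict running time. Passing from such bounds to general algorithms requires a conjecture, some forms of which are false [5, 18]. Reductions such as those in [3] apply to all algorithms, but start from an average-case hypothesis.

For planted parity and tensor PCA, a larger polynomial running time improves the constant in the threshold [15, 17, 19], following the Kikuchi hierarchy of [22]. One should therefore expect the constant in our lower bound to depend on the time exponent. The algorithms of [9, 15, 17] are based on multilinear statistics. The difference between low degree and efficient evaluation is discussed in [4].

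The closest precedent for our approach is the theorem of Curticapean, Dell and Marx [6] that a linear combination of homomorphism counts is as hard as its hardest term. It concerns exactly symmetric polynomials, and extracting a term takes time at least exponential in the degree. We need a quantitative statement without symmetry, at degrees where that cost is too high.

Several ingredients come from earlier work:

- the cumulant expansion of Schramm and Wein [20];
- Lin's gap construction for bicliques [16], which we modify by deleting edges at random;
- the construction of induced minors from random paths by Korhonen and Lokshtanov [10];
- the counting of graphs through small separators by Dvořák and Norine [7];
- colour coding [1], applied to estimation as in [9].

### 1.4 Organization

Section 2 defines the model and the estimators. Section 3 states the results, and Section 4 discusses their scope. Section 5 proves the lower bound from three intermediate results, which are established in Appendices A and B. Appendices C and D contain the upper bounds.

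## 2 Tensor block model

### 2.1 Notation

The number of modes $d$ is fixed. We write

$$n=\min_k n_k,\qquad N=n_1\cdots n_d,\qquad N_J=\prod_{k\in J}n_k,\qquad L=(\log n)^{1/10},\qquad D=\lfloor e^L\rfloor .$$

Limits are taken as $n\to\infty$, and $a\ll b$ means $a/b\to0$.

A *vertex* is a pair $w=(k,i)$ with $i\in[n_k]$. Its mode is $k$, and we set $n_w=n_k$. For a set $W$ of vertices, let $\nu(W)=\prod_{w\in W}n_w$. A *cell* is a set of $d$ vertices, one from each mode, so cells index the tensor entries. For a polynomial $f$ and a set $E$ of cells, $\partial_Ef$ denotes the derivative taken once in each entry of $E$.

### 2.2 Statistical model

Fix a nonconstant core tensor $\mathcal S\in(0,1]^{r_1\times\dots\times r_d}$ with $r_1\ge2$. Denote its average by $\bar{\mathcal S}$ and its smallest entry by $\mathcal S_{\min}$. The labels $z_k(i)\in[r_k]$ are independent and uniform. Given the labels, the entries of $\mathcal Y$ are independent, and

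$$\mathbb E[\mathcal Y_e\mid z]=\mathcal X_e=\rho\,\mathcal S_{z(e)},\qquad \tfrac12\mathcal X_e\le \operatorname{Var}(\mathcal Y_e\mid z)\le \mathcal X_e .$$

This covers Poisson entries, and Bernoulli entries with $\rho\le1/2$. To avoid rounding, we take $\mathcal S$ rational and $1/\rho$ an integer not exceeding $N$. The null model, denoted by the subscript $0$, has the constant core $\bar{\mathcal S}$.

Clustering is measured through the centred co-membership variable

$$\xi=\mathbb I\{z_1(1)=z_1(2)\}-\frac1{r_1},\qquad \operatorname{Corr}(f)=\frac{|\mathbb E\,\xi f(\mathcal Y)|}{\sqrt{\mathbb E\xi^2\;\mathbb E f(\mathcal Y)^2}} .$$

A weakly consistent method that treats the indices symmetrically gives correlation tending to one. Vanishing correlation means that no multiple of $f$ improves asymptotically on the trivial estimate of $\xi$.

### 2.3 Aggregation and critical density

For $J\subset[d]$, let $\mathcal S_J$ be the average of $\mathcal S$ over the modes outside $J$. Call $J$ *informative* if $\mathcal S_J$ is nonconstant. Supersets of informative sets are informative. The *critical density* is

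$$\rho_*=\min_{J\text{ informative}}\frac{\sqrt{N_J}}{N}.\tag{2.1}$$

The ratio $\sqrt{N_J}/N$ is the spectral threshold found in [21] for data aggregated onto the modes in $J$. For equal dimensions, the size of a minimizing set is the marginal order of [11].

**Example 2.1 (Parity core).** Let the labels be signs and $\mathcal S_{a_1\dots a_d}=(1+\theta a_1\cdots a_d)/2$, where $0<\theta<1$. Only $J=[d]$ is informative, so $\rho_*=N^{-1/2}$.

### 2.4 Multilinear estimators

A polynomial is *multilinear* if it is affine in each entry of the tensor. Every function of a binary tensor has a unique representation of this form. For general counts, multilinear polynomials satisfy $\mathbb E[f(\mathcal Y)\mid z]=f(\mathcal X)$ regardless of the noise distribution.

Let $\mathcal M(C)$ be the class of multilinear polynomials $f$ with rational coefficients such that

1. the degree of $f$ is at most $D$;
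2. a Boolean circuit with at most $n^C$ gates outputs $f(y)$, as a fraction, for every tensor $y$ of nonnegative integers not exceeding $n^{\log n}$.

Any sequence of multilinear polynomials of degree at most $D$ that can be evaluated on count tensors in time $n^{O(1)}$ belongs to some $\mathcal M(C)$.

## 3 Main results

### 3.1 Lower bound

The problem $\ell$-Clique asks whether a given graph has $\ell$ pairwise adjacent vertices.

**Theorem 3.1 (Reduction from Clique).** *There is a constant $c=c(\mathcal S)>0$ such that the following holds for all integers $\ell\ge3$ and $C\ge1$, and all sufficiently large $n$. Put $\varepsilon=c\,\ell^{-13d}$ and $m=\lfloor n^{1/100}\rfloor$. Assume that $N\le n^C$, that $\rho\le\varepsilon\rho_*$, and that*

$$\ell\text{-Clique on } m\text{-vertex graphs has no circuit with at most } m^{400C}\text{ gates.}\tag{3.1}$$

*Then every $f\in\mathcal M(C)$ satisfies*

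$$\operatorname{Corr}(f)\le n^{-1/3}\qquad\text{and}\qquad |\mathbb Ef-\mathbb E_0f|\le\frac{\rho}{\varepsilon\rho_*}\sqrt{\operatorname{Var}_0f}.$$

By the *clique assumption* we mean the following: for every $K$ there is an $\ell$ such that, for all large $m$, $\ell$-Clique has no circuit with at most $m^K$ gates. This is a statement about worst-case inputs.

**Corollary 3.2.** *Suppose that the clique assumption holds, $N\le n^{O(1)}$ and $\rho\ll\rho_*$. Then, for every $C$ and uniformly over $f\in\mathcal M(C)$,*

$$\operatorname{Corr}(f)\to0\qquad\text{and}\qquad|\mathbb Ef-\mathbb E_0f|=o\big(\sqrt{\operatorname{Var}_0f}\big).$$

*Proof.* Increase $C$ so that $N\le n^C$, and choose $\ell$ corresponding to $K=400C$. ∎

Replacing "all large $m$" by "infinitely many $m$" gives the nonuniform form of $\mathrm{FPT}\ne\mathrm W[1]$. Under that weaker assumption, the conclusion holds along infinitely many $n$.

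### 3.2 Achievability

**Theorem 3.3 (Efficient estimation).** *Suppose that the minimum in (2.1) is attained at a set $J\ni1$ with $|J|\ge2$, and that $N\le n^{O(1)}$. If $\rho\gg\rho_*$ and $\rho N\gg n_1$, then for some $C$ there are estimators in $\mathcal M(C)$ of degree $O(\log n)$ whose correlation is bounded away from zero.*

The condition $\rho N\gg n_1$ says that a mode-1 slice contains a growing number of observations. For equal dimensions it follows from $\rho\gg\rho_*$.

### 3.3 Degree and running time

**Theorem 3.4 (Inefficient estimation).** *Consider the parity core with $d\ge3$ and equal dimensions. There is a constant $K$ such that, if $t$ is even, $\log n\le t\le D$ and*

$$\rho\ge K\,n^{-d/2}\,t^{-(d-2)/2},$$

*then some multilinear polynomial of degree $t$ has correlation tending to one.*

For $t$ close to $D$, this density is below $\rho_*$ by more than any power of $\log n$. The polynomial is an explicit sum that can be evaluated with a $\#\mathrm P$ oracle. Thus the conclusion of Corollary 3.2 would be false if $\#\mathrm P$ had polynomial-size circuits.

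## 4 Discussion

### 4.1 Clustering

Under the clique assumption, no estimator in $\mathcal M(C)$ improves by an unbounded factor on the threshold of optimal aggregation followed by a spectral method. The dependence on running time is quantitative. If $\ell$-Clique requires $m^{\Omega(\ell)}$ gates, then success at density $\varepsilon\rho_*$ requires $C=\Omega(\varepsilon^{-1/(13d)})$.

The result is not a lower bound against all polynomial-time algorithms. The estimator must be multilinear of degree at most $D$. It must also be computable on count tensors, even when the observed data are binary. The trimmed algorithm of [21] lies outside this class, which is why Theorem 3.3 is needed. Finally, $\rho_*$ marks the onset of nontrivial estimation. Separating every cluster in every mode may require a higher density.

### 4.2 Proof method

The monomials that carry information correspond to hypergraphs with few vertices. Among those with $t$ edges, only $e^{O(t)}$ isomorphism types lack many induced subdivisions of a fixed dense graph. A small constant in $\rho\le\varepsilon\rho_*$ suppresses these types.

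We show that an efficient polynomial has very small coefficients on all other types. Otherwise, we could replace the subdivisions by many weighted copies wired according to an input graph, and the magnitude of the polynomial would reveal whether the graph has a clique. Isolating the intended monomials by inclusion–exclusion would take $2^t$ evaluations. We instead choose weights for which all unintended monomials together are small. This is what permits degrees far above $\log n$.

## 5 Proofs

In this section and in Appendices A and B, the assumptions of Theorem 3.1 are in force. The symbol $K_d$ denotes constants depending only on $d$. Asymptotic notation may depend on $\mathcal S$, $\ell$ and $C$, and is uniform in everything else.

### 5.1 Patterns

Fix a set $R$ of *roots*: $R=\{(1,1),(1,2)\}$ for estimation, and $R=\emptyset$ for detection. A *pattern* $H$ is a set of $t$ cells, where $1\le t\le D$. Let $V(H)$ be the set of its non-root vertices, and write $\nu(H)=\nu(V(H))$. Isomorphisms of patterns preserve modes and fix the roots.

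A vertex in $V(H)$ is a *leaf* if it lies in exactly one cell of $H$, and a *link* if it lies in exactly two. For $e\in H$, let $J_e$ be the set of modes in which the vertex of $e$ is not a leaf.

- The pattern is *admissible* if it covers all roots and every $J_e$ is informative.
- A cell $e$ is *tight* if all its vertices are leaves or links and $J_e$ is an inclusion-minimal informative set.

Let $\mathcal A(t,x)$ be the family of admissible patterns with $t$ cells, of which exactly $x$ are not tight. Put $\Phi_e=\mathcal S_{z(e)}-\bar{\mathcal S}$, and let $\kappa$ denote the joint cumulant.

**Lemma 5.1.**

1. *If $H\in\mathcal A(t,x)$, then $x\ge|R|$ and $\nu(H)\le\bar\nu(t,x):=\rho_*^{-t}\,n^{-|R|/3-x/6}$.*
2. *For $R=\emptyset$, the moment $\mathbb E\prod_{e\in H}\Phi_e$ has modulus at most one, and vanishes unless $H$ is admissible.*
3. *For $|R|=2$, the cumulant $\kappa(\xi,\Phi_e:e\in H)$ vanishes unless $H$ is admissible. On $\mathcal A(t,x)$ its modulus is at most $(x+1)^{x+1}$.*

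*Proof.* Write $\nu(H)=\prod_{e\in H}\prod_{w\in e\setminus R}n_w^{1/\deg w}$. The factor of a cell $e$ is at most $N/\sqrt{N_{J_e}}\le\rho_*^{-1}$. This bound improves by $n^{-1/2}$ if $e$ contains a root or $J_e$ is not minimal. It improves by $n^{-1/6}$ if $e$ contains a non-root vertex of degree at least three. At least $|R|$ cells contain a root, which proves (1).

Regard $\xi$ as a variable attached to the two roots, and consider a product of some of the variables $\xi,\Phi_e$. Its mean is zero if it contains a factor $\Phi_e$ whose vertices shared with the other factors have an uninformative set of modes. Indeed, averaging over the remaining labels of $e$ gives zero. The mean is also zero if the product contains $\xi$ and its cells miss a root. This proves (2).

Now use the formula

$$\kappa=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\mathbb E\prod_{U\in B}U,$$

where $\pi$ runs over partitions of the variables. Every term vanishes if $H$ is not admissible. We may also assume that every component of $H$ contains a root, since cumulants vanish when the variables split into independent groups.

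In a nonzero term, minimality of $J_e$ forces a tight cell into the same block as all cells that meet it. Each tight cell is joined through tight cells to a non-tight one. Thus $\pi$ is determined by its restriction to $\xi$ and the $x$ non-tight cells, and this restriction has the same number of blocks. There are at most $(x+1)^{x+1}$ ordered partitions of these objects, and all variables are bounded by one. ∎

### 5.2 Gadgets

The *link graph* of $H$ has the cells as nodes and the links as edges, coloured by their modes. Each node meets at most one edge of each colour. Two sets of nodes are *separated* if they are disjoint and no edge joins them.

Put $s=\binom\ell2$ and $h=200s^2$. A *gadget* consists of the following nodes.

- There are $s$ *left units* and $h$ *right units*. These are nonempty, connected, pairwise separated sets of nodes.
- For each pair of a left and a right unit there is one further node, their *connector*. It is adjacent to these two units, and to no other unit or connector.

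Call a multigraph on $j\ge3$ nodes an *expander* if every set of $a\le j/2$ nodes has at least $a/\log^3j$ edges leaving it.

**Lemma 5.2.** *There is an integer $j_0\le K_d\ell^{13}$ such that every expander with $j\ge j_0$ nodes and maximum degree at most $d$ contains a gadget with at most $K_d\ell^6\log^7j$ nodes.*

**Lemma 5.3.** *Up to colour-preserving isomorphism, at most $(K_dj_0^d)^t$ link graphs on $t$ nodes have no induced expander with $j_0$ or more nodes.*

*Proof.* See Appendix A. ∎

Let $\lambda=K_d\ell^6L^7$, with the constant from Lemma 5.2. A gadget in $H$ is *small* if it consists of at most $\lambda$ cells, all of them tight. We will often use that

$$D^{\lambda}=n^{o(1)}.\tag{5.1}$$

### 5.3 Coefficients of efficient polynomials

Let $f\in\mathcal M(C)$, and let $X$ be a signal tensor of the model or of the null model. For a fixed $t$, write

$$c_E=\partial_Ef(X)\quad(|E|=t),\qquad \|c\|^2=\sum_{|E|=t}c_E^2 .$$

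A pattern $H$ has at most $\nu(H)$ isomorphic copies. Hence the Cauchy–Schwarz inequality gives $\sum_{E\cong H}|c_E|\le\nu(H)^{1/2}\|c\|$. The next theorem gains a power of $n$ for each gadget. It is the only place where (3.1) is used.

**Theorem 5.4 (Coefficient bound).** *Let $\eta=1/(800s)$. If a pattern $H$ with $t$ cells contains $p$ pairwise separated small gadgets, then*

$$\sum_{E\cong H}|c_E|\le n^{-\eta p}\,t^{t/2}\,\nu(H)^{1/2}\,\|c\| .$$

*Proof.* See Appendix B. ∎

**Proposition 5.5.** *For some $\Lambda\le K_d\ell^{13d}$ and all $1\le t\le D$ and $x\ge0$,*

$$\sum_{H\in\mathcal A(t,x)}|c_H|\le2\,\|c\|\,\big(\Lambda^t(D+2)^{dx}\,\bar\nu(t,x)\big)^{1/2}.$$

*Proof.* For each isomorphism type, choose a maximal family of pairwise separated small gadgets, and let $p$ be its size. Call the type *thick* if $p\ge t/(\lambda L)$, and *thin* otherwise.

A type can be described by ordering its cells and recording, for each cell and mode, either the root that occurs there or the first cell containing the same vertex. There are therefore at most $(t+2)^{dt}$ types. For a thick type, $n^{-\eta p}\le e^{-\Omega(tL^2)}$ because $\log n=L^{10}$. On the other hand, $(t+2)^{dt}t^{t/2}=e^{O(tL)}$. By Theorem 5.4, the thick types together contribute at most $\|c\|\,\bar\nu(t,x)^{1/2}$.

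From a thin type, remove the non-tight cells, the chosen gadgets and their neighbours in the link graph. This removes $b\le x+(d+1)t/L$ cells. By maximality and Lemma 5.2, the remaining link graph is among those counted in Lemma 5.3.

The type is determined by this remaining graph and by the records described above for the $b$ removed cells, placed last in the order. Since $\log(t+2)\le2L$, the number of thin types is at most

$$\sum_b(K_dj_0^d)^{t-b}(t+2)^{db}\le\Lambda^t(D+2)^{dx}.$$

Each type has at most $\bar\nu(t,x)$ copies. The Cauchy–Schwarz inequality completes the proof. ∎

### 5.4 Proof of Theorem 3.1

Choose $c$ so that $\varepsilon\le\mathcal S_{\min}/(32\Lambda)$. Put

$$v=\frac{\rho\,\mathcal S_{\min}}2,\qquad u=\frac{\Lambda\rho^2}{v\rho_*}\le\frac{\rho}{16\,\varepsilon\rho_*}\le\frac1{16}.$$

Expanding $f$ around $\mathcal X$ and using independence of the entries gives

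$$\mathbb E[f(\mathcal Y)^2\mid z]\ge\sum_Ev^{|E|}\,\partial_Ef(\mathcal X)^2 .\tag{5.2}$$

The moment–cumulant recursion, applied to each monomial of $f$, gives

$$\mathbb E\,\xi f(\mathcal Y)=\mathbb E\,\xi f(\mathcal X)=\sum_{H\neq\emptyset}\rho^{|H|}\,\kappa(\xi,\Phi_e:e\in H)\;\mathbb E\,\partial_Hf(\mathcal X).$$

Apply Lemma 5.1, and then Proposition 5.5 for each value of $z$. By (5.2) and Jensen's inequality,

$$|\mathbb E\,\xi f|\le2\sqrt{\mathbb Ef^2}\;\sum_{t\ge1}u^{t/2}\sum_{x\ge2}(D+1)^{x+1}(D+2)^{dx/2}\,n^{-1/3-x/12}\le n^{-1/2+o(1)}\sqrt{\mathbb Ef^2}.$$

This proves the bound on correlation.

For detection, let $X$ be the constant tensor with entries $\rho\bar{\mathcal S}$. Then

$$\mathbb Ef-\mathbb E_0f=\sum_{H\ne\emptyset}\rho^{|H|}\,\partial_Hf(X)\;\mathbb E\prod_{e\in H}\Phi_e,\qquad \operatorname{Var}_0f\ge\sum_{H\ne\emptyset}v^{|H|}\,\partial_Hf(X)^2 .$$

A single cell is not admissible. The same two results therefore give

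$$|\mathbb Ef-\mathbb E_0f|\le(2+o(1))\sqrt{\operatorname{Var}_0f}\,\sum_{t\ge2}u^{t/2}\le3u\sqrt{\operatorname{Var}_0f}.\qquad∎$$

## Appendix A Proofs of Lemmas 5.2 and 5.3

### A.1 Proof of Lemma 5.2

Consider the lazy walk that follows each incident edge with probability $1/(2d)$. Its stationary law is uniform, and its conductance is at least $1/(2d\log^3j)$. By Cheeger's inequality [14], the spectral gap is at least half the squared conductance. After $\tau=\lceil16d^2\log^7j\rceil$ steps, every transition probability is therefore within $j^{-2}$ of $1/j$.

Choose independent uniform nodes, called terminals: one terminal $a_U$ for each prospective unit $U$, and two terminals $b_{UV},b'_{UV}$ for each left–right pair $(U,V)$. Join $a_U$ to $b_{UV}$, then $b_{UV}$ to $b'_{UV}$, and then $b'_{UV}$ to $a_V$. For these connections use conditionally independent walks of length $\tau$, conditioned on their endpoints.

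The law of each of these $3sh$ walks is at most twice the law of a stationary walk. Each therefore visits a given node with probability at most $2(\tau+1)/j$. Walks that use no common terminal are independent. The probability that some two such walks are not separated is at most

$$(3sh)^2\,\frac{2(d+1)(\tau+1)^2}{j}.$$

Since $sh=O(\ell^6)$, this is less than one for $j\ge K_d\ell^{13}$. Fix an outcome in which all such pairs are separated.

Let $U^0$ be the union of the walks ending at $a_U$. These sets are connected and pairwise separated. The middle walk for $(U,V)$ runs from $U^0$ to $V^0$. It is separated from the other sets of this form and from all other middle walks. Take its first node adjacent to $V^0$ as the connector, and add the earlier nodes of the walk to $U^0$. The resulting units and connectors form a gadget with at most $3sh(\tau+1)$ nodes. ∎

### A.2 Proof of Lemma 5.3

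Let $T(t)$ be the number of graphs in question. For $t<j_0$ we have $T(t)\le j_0^{dt}$. For $t\ge j_0$, the graph is not an expander, so some set of $a\le t/2$ nodes has fewer than $a/\log^3t$ edges leaving it. Both sides of this cut belong to the same class. Describing the two sides and the crossing edges gives

$$T(t)\le\sum_{1\le a\le t/2}T(a)\,T(t-a)\,(dt^2)^{a/\log^3t}\le\sum_{1\le a\le t/2}T(a)\,T(t-a)\,e^{Ka/\log^2t},$$

where $K=2+\log d$.

The function $g(t)=-3K/\log(2t)$ is increasing, and $g(t)-g(t/2)\ge K/\log^2t$. Thus, for $a\le t/2$,

$$a\,g(a)+(t-a)\,g(t-a)+\frac{Ka}{\log^2t}\le t\,g(t).$$

Also $\sum_{a\le t/2}a^{-2}(t-a)^{-2}\le7t^{-2}$. Induction now gives

$$T(t)\le \frac{B^t\,e^{tg(t)}}{7t^2},\qquad B=28\,e^{3K/\log2}\,j_0^d,$$

where $B$ is chosen to cover the range $t<j_0$. ∎

## Appendix B Proof of Theorem 5.4

### B.1 A minimal counterexample

A *labelling* assigns to each non-root vertex of a configuration a vertex of the same mode, and leaves the roots fixed. It is *proper* if it is injective and avoids the roots. Random labellings have independent uniform values. For a labelling $\phi$ of $V(H)$, put $c(\phi)=c_{\phi(H)}$ if $\phi$ is proper, and $c(\phi)=0$ otherwise.

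We will use the following observation three times.

**(∗)** Suppose that $j$ cells are labelled except on a set $W$ of their vertices. A given set of $t$ cells contains their image for at most $t^j$ labellings of $W$.

This holds because the labels are determined by the images of the cells.

Let $W_i$ be the set of vertices of $H$ that lie only in cells of gadget $i$. For $I\subset[p]$, put $W_I=\bigcup_{i\in I}W_i$, and let $F_I$ be the set of cells of $H$ outside the gadgets in $I$. Any vertex of gadget $i$ outside $W_i$ is a link whose second cell lies in no gadget. Therefore

$$V(F_I)=V(H)\setminus W_I .$$

For a proper labelling $\psi$ of this set, define

$$\mu(I,\psi)=\mathbb E\,|c(\psi\cup\phi)|,\qquad \sigma(I,\psi)^2=\sum_{E\supset\psi(F_I),\ |E|=t}c_E^2,$$

where $\phi$ is a random labelling of $W_I$. Set both quantities to zero if $\psi$ is improper. We claim that

$$\mu(I,\psi)\le n^{-\eta|I|}\,\nu(W_I)^{-1/2}\,\sigma(I,\psi)\qquad\text{for all }I,\psi.\tag{B.1}$$

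The claim implies the theorem. Indeed, $\sum_{E\cong H}|c_E|\le\nu(H)\,\mathbb E_\psi\,\mu([p],\psi)$, while (∗) gives $\mathbb E_\psi\,\sigma([p],\psi)^2\le t^t\|c\|^2/\nu(F_{[p]})$.

Inequality (B.1) is an equality for $I=\emptyset$. Suppose that it fails for some pair $(I,\psi)$, and take $q=|I|\ge1$ minimal. Abbreviate $\mu=\mu(I,\psi)$, $\sigma=\sigma(I,\psi)$ and $F=\psi(F_I)$. Put

$$t'=t-|F|\le\lambda q,\qquad Q=\lfloor n^{1/(100s)}\rfloor,\qquad M=\lceil Q^{1/2}\rceil .$$

By (5.1), every factor of the form $D^{O(t')}$ is $n^{o(q)}$. We will construct a circuit that contradicts (3.1).

Minimality implies that large coefficients are well spread. The next lemma uses this in the manner of the spread families of [2].

**Lemma B.1.** *Draw $M$ independent random labellings of $W_i$ for each $i\in I$. With probability $1-o(1)$, one can select one labelling for each $i$ so that their union $\phi$ satisfies $|c(\psi\cup\phi)|\ge\mu/2$.*

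*Proof.* Let $A$ be the average of $|c(\psi\cup\phi)|$ over the $M^q$ selections, so that $\mathbb EA=\mu$. Consider two selections that agree exactly on $J\subset I$. Such pairs form a fraction at most $M^{-|J|}$ of all pairs, and their expected product is $\mathbb E_{\phi_J}\,\mu(I\setminus J,\psi\cup\phi_J)^2$.

For $J=\emptyset$ this equals $\mu^2$. For nonempty $J$, minimality and (∗) bound it by

$$\frac{n^{-2\eta(q-|J|)}}{\nu(W_{I\setminus J})}\cdot\frac{t^{\lambda|J|}\sigma^2}{\nu(W_J)}\le\big(n^{2\eta}t^\lambda\big)^{|J|}\mu^2 .$$

The last step uses the failure of (B.1). Since $n^{2\eta}t^\lambda/M\le Q^{-1/4+o(1)}$ and $q\le D$,

$$\mathbb EA^2\le\mu^2\big(1+n^{2\eta}t^\lambda/M\big)^q=(1+o(1))\,\mu^2 .$$

Chebyshev's inequality finishes the proof. ∎

### B.2 A bipartite graph

Let $G$ be an input graph on $[m]$. Form a graph $G'$ on $[\ell]\times[m]$ by joining $(i,u)$ and $(j,v)$ when $i\ne j$ and $uv$ is an edge of $G$. Then $G'$ has an $\ell$-clique if and only if $G$ does.

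We define a random bipartite graph $\mathcal B$, whose vertices are called *values*. Each value belongs to a unit of a gadget.

- Index the left units by the pairs in $[\ell]$. The values of the left unit $\{i,j\}$ are the edges of $G'$ between parts $i$ and $j$.
- Each right unit has $\lceil\log^2n\rceil\,Q^{\ell+s}$ values.

Each right value $b$ marks every vertex and every edge of $G'$ independently with probability $1/Q$. It is adjacent to a left value if it has marked that edge and both its endpoints. Write $\Gamma(b)$ for its neighbourhood. If a set $A$ consists of $j$ edges spanning $v$ vertices, then

$$\mathbb P\big(A\subset\Gamma(b)\big)=Q^{-v-j}.\tag{B.2}$$

The total number of values is at most $n^{1/50+o(1)}$.

### B.3 The test

For each $i\in I$, take $M$ independent copies of $\mathcal B$, called *blocks*. Each block produces copies of the cells of gadget $i$.

A vertex of $W_i$ is a leaf, an *internal link* within one unit, or a *leg* joining a unit to a connector. Copies are formed as follows, with vertices outside $W_i$ left unchanged.

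- Each value $a$ has a private copy of every vertex of $W_i$ lying in its unit. It has a copy of every cell of that unit, built from these vertices.
- Each edge $ab$ of the block has a copy of the connector between the units of $a$ and $b$. This copy uses the legs belonging to $a$ and $b$, and has private copies of its leaves.

The copied cells are distinct, and each contains a copied vertex. Assign them weights $\omega_e$ by the following rules.

- A unit cell receives a factor $n_w^{1/2}$ for each internal link $w$, and a factor $n_w$ for each leg or leaf $w$.
- One designated cell of each unit receives an additional factor, the *penalty*. It is $n^{-1/2}$ for left units and $Q^{3-6s}$ for right units.
- A connector receives the factor $Q^6$, and a factor $n_w$ for each leaf $w$.

Both penalties lie in $[n^{-1/2},1]$. Let $\beta_e$ be the integer power of two with $\omega_e\le\beta_e^2<4\omega_e$.

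Let $\phi$ be a random labelling of all copied vertices. There are at most $n^{1/10}$ of them, so $\psi\cup\phi$ is proper with probability $1-o(1)$. Let the multipliers $\theta_e$ be independent and uniform on $\{\pm1,\dots,\pm10D\}$. When the labelling is proper, define

$$P=\sum_{E'}c_{F\cup\phi(E')}\prod_{e\in E'}\theta_e\beta_e .\tag{B.3}$$

Here $E'$ runs over all sets of $t'$ copied cells, and $\phi(E')$ denotes the image under $\psi\cup\phi$. The test accepts $G$ if the labelling is proper and $|P|\ge n^q\sigma$.

### B.4 Graphs with a clique

Fix an $\ell$-clique of $G'$. By (B.2), with probability $1-o(1)$ every right unit in every block has a value adjacent to all $s$ edges of the clique. Choose one such value per right unit. Together with the $s$ edges, these values give a complete copy of the gadget in every block.

The copies carry independent random labellings. By Lemma B.1, with probability $1-o(1)$ we can select one copy for each $i\in I$ so that their union $E^*$ satisfies $|c_{F\cup\phi(E^*)}|\ge\mu/2$. The weight of this union is

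$$\prod_{e\in E^*}\omega_e=\nu(W_I)\,\big(n^{-s/2}Q^{3h}\big)^q\ge\nu(W_I)\,n^{5sq}.$$

Fix the multipliers outside $E^*$. Since (B.3) is homogeneous and multilinear, the coefficient of $\prod_{e\in E^*}\theta_e$ is unaffected. For real $a\neq0$ and $b$, at most one integer $\theta$ satisfies $|a\theta+b|<|a|/2$. Apply this successively to the $t'$ remaining multipliers. With probability at least $1-t'/(20D)\ge19/20$, we obtain

$$|P|\ge2^{-t'}\,\frac\mu2\,\nu(W_I)^{1/2}\,n^{5sq/2}\ge n^{(5s/2-\eta-o(1))q}\,\sigma\ge n^{q}\sigma .$$

The test thus accepts with probability at least $19/20-o(1)$.

### B.5 Graphs without a clique

Let $\nu'(E')$ be the product of $n_w$ over the copied vertices that occur in $E'$, and put

$$Z=\sum_{|E'|=t'}\frac{\prod_{e\in E'}\omega_e}{\nu'(E')}.$$

Orthogonality of the monomials in $\theta$, together with (∗), gives

$$\mathbb E\big[P^2\,\mathbb I\{\text{proper}\}\mid\text{blocks}\big]\le(400D^2t)^{t'}\sigma^2Z=n^{o(q)}\sigma^2Z.\tag{B.4}$$

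We will show that $\mathbb EZ^{1/12}\le2$.

**Contribution of one value.** Call a value *active* in $E'$ if one of its vertices occurs in $E'$. Its contribution to the summand is the product of the weights of its cells in $E'$, divided by the product of $n_w$ over its vertices that occur. There are three cases.

- All its cells occur. The vertex factors cancel, and the penalty remains.
- Some but not all of its cells occur. The unit is connected, so some internal link lies in just one occurring cell. This link contributes $n_w^{-1/2}$, and every other vertex contributes at most one.
- None of its cells occurs. Then some leg occurs only in connectors, and contributes $n_w^{-1}$.

In every case the contribution is at most the penalty. The set of occurring cells of a value can be chosen in at most $2^\lambda=n^{o(1)}$ ways. Each connector contributes $Q^6$ after its leaves cancel.

**Sum over a block.** A set $E'$ has at most $D$ active left values. Hence $Z$ is at most a product of $qM$ independent copies of

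$$Z_0=\sum_{|T|\le D}\big(2^\lambda n^{-1/2}\big)^{|T|}\prod_b\big(1+x_b+y_b\big).$$

Here $T$ runs over sets of left values, $b$ runs over right values, and

$$x_b=2^\lambda\!\!\sum_{\substack{A\subset T\cap\Gamma(b)\\|A|<s}}\!\!Q^{6(|A|-s)+3},\qquad y_b=2^\lambda\!\!\sum_{\substack{A\subset T\cap\Gamma(b)\\|A|\ge s}}\!\!Q^{6(|A|-s)+3}.$$

Fix $T$. It has at most $D^j$ subsets of size $j$. Suppose that such a subset spans $v$ vertices of $G'$.

If $j<s$, then $\ell-v\le s-j$. This is clear for $v\ge\ell$, and for $v<\ell$ it follows from $\binom\ell2-\binom v2\ge\ell-v$. Thus (B.2) gives

$$\sum_b\mathbb Ex_b\le n^{o(1)}\sum_{j<s}Q^{2(s-j)}\,Q^{6(j-s)+3}\le Q^{-1+o(1)}.$$

If $j\ge s$, then $v\ge\ell+1$, because $G'$ has no $\ell$-clique. Subadditivity of $y\mapsto y^{1/12}$ gives

$$\sum_b\mathbb Ey_b^{1/12}\le n^{o(1)}\sum_{j\ge s}D^j\,Q^{-1-(j-s)}\,Q^{(6(j-s)+3)/12}\le Q^{-3/4+o(1)}.$$

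We have $(1+x+y)^{1/12}\le1+x+y^{1/12}$, and different right values are independent. There are at most $sm^2$ left values, so

$$\mathbb EZ_0^{1/12}\le\big(1+n^{-1/24+o(1)}\big)^{sm^2}\exp\big(Q^{-3/4+o(1)}\big)\le1+Q^{-3/4+o(1)} .$$

The last step uses $m^2\le n^{1/50}$ and $Q\le n^{1/300}$. Since $qM\le Q^{1/2+o(1)}$, it follows that $\mathbb EZ^{1/12}\le2$.

Consequently $Z\le20^{12}$ with probability at least $9/10$. By (B.4) and Markov's inequality, the test accepts with probability at most $1/10+o(1)$.

### B.6 Conclusion

It remains to implement the test. The data $H,I,\psi,X$ and the threshold do not depend on $G$, so they can be built into the circuit. All random choices can be made in advance for the complete graph on $[m]$. A copied cell is then present exactly when its left value, if it has one, comes from an edge of $G$.

Let $y$ be the tensor with entry $\theta_e\beta_e$ at the image of each present cell $e$, and zero elsewhere. By multilinearity, $P$ is the coefficient of $u^{|F|}v^{t'}$ in

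$$f\big(X+u\mathbf 1_F+vy\big).$$

After clearing denominators, $X$ and the positive and negative parts of $y$ are fixed rational multiples of nonnegative integer tensors $X',y^+,y^-$ with entries $n^{O(1)}$. By interpolation, $P$ is a fixed rational linear combination of the values

$$f\big(a_1X'+a_2\mathbf 1_F+a_3y^++a_4y^-\big),\qquad a\in\{0,\dots,D\}^4 .$$

These are $n^{o(1)}$ evaluations on count tensors allowed in the definition of $\mathcal M(C)$. The resulting fractions have at most $n^{C+o(1)}$ digits. The real threshold may be replaced by the least fraction of this length that is not below it. One run of the test therefore needs $n^{2C+o(1)}$ gates.

The error probability is below $1/5$ on every input. Take the majority of $O(m^2)$ independent runs. By a union bound, some outcome of the random choices is correct for all graphs on $[m]$. Fixing it gives a circuit for $\ell$-Clique with at most $n^{3C}\le m^{400C}$ gates. This contradicts (3.1), and proves (B.1). ∎

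## Appendix C Proof of Theorem 3.3

In this appendix, $K$ denotes constants that depend only on $\mathcal S$. Let $g=\lceil\log n_1\rceil$. A *chain* is a sequence of cells $e_1,\dots,e_{2g}$ with the following properties.

- The first cell contains $(1,1)$, and the last contains $(1,2)$.
- The cells $e_{2i-1},e_{2i}$ share their vertices in the modes $J\setminus\{1\}$.
- The cells $e_{2i},e_{2i+1}$ share their mode-1 vertex.
- There are no other coincidences between vertices.

For a chain $P$, put $U^P=\prod_{e\in P}(\mathcal Y_e/\rho-\bar{\mathcal S})$.

**Mean.** Let $B$ be the mode-1 matricization of $\mathcal S_J-\bar{\mathcal S}$, divided by the square root of its number of entries. Let $\mu>0$ be the largest eigenvalue of $BB^\top$. Since $J\setminus\{1\}$ is uninformative, $B^\top\mathbf 1=0$. Averaging the labels along the chain gives

$$\mathbb E\,\xi U^P=r_1^{-1}\operatorname{tr}(BB^\top)^g\ge\mu^g/r_1 .$$

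**Second moment.** Suppose that $P$ and $P'$ share $v$ non-root vertices and $j$ cells. Condition on all labels in the $O(v+1)$ cells that contain a root or a shared vertex. The other cells form $O(v+1)$ conditionally independent stretches. A stretch of $i$ cells has conditional mean $O(\mu^{i/2})$. Each shared cell contributes $O(1/\rho)$, and each other conditioned cell contributes $O(1)$. Therefore

$$|\mathbb E\,U^PU^{P'}|\le K^{1+v}\rho^{-j}\mu^{2g}.\tag{C.1}$$

Fix $P$ and let $P'$ be uniform. The average of $K^v\rho^{-j}$ is at most

$$\sum_{T,W}(K^d/\rho)^{|T|}\,K^{|W|}\;\mathbb P\big(T\subset P',\ W\subset V(P')\big),\tag{C.2}$$

where $T\subset P$ and $W\subset V(P)\setminus V(T)$.

Split $T$ into maximal runs of consecutive cells. A run has at most $4g$ placements in $P'$, and only one if it contains a root. A vertex of $W$ has at most $2g$ placements. Each prescribed label $w$ matches with conditional probability at most $2/n_w$.

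Thus (C.2) is bounded by a product of factors $1+\text{weight}$, with one factor for each possible run and each vertex. A vertex has weight $O(g/n)$. Put $a=K\rho_*/\rho=o(1)$, with a larger constant $K$. Counting the non-root vertices in a run of $i$ cells gives the following bounds.

| Run | Weight at most |
|---|---|
| no root | $4g\,a^i/n$ |
| one root, $i$ even | $a^i$ |
| one root, $i$ odd | $K a^{i-1}n_1/(\rho N)$ |
| both roots | $n_1a^{2g}$ |

The sum of all weights tends to zero. Hence the average of (C.1) over pairs of chains is $O(\mu^{2g})$.

**Computation.** A chain has $k=O(\log n)$ non-root vertices. Colour all non-root vertices independently with $k$ colours. A given chain receives distinct colours with probability $\pi\ge e^{-k}$. The sum of $U^P$ over these colourful chains can be computed in time $2^kN^{O(1)}$ by dynamic programming over the last cell and the set of colours used.

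Average this sum over $\lceil1/\pi\rceil$ independent colourings, and divide by $\pi$ times the number of chains. The result $f$ is the average of $w_PU^P$ over all chains, with nonnegative weights satisfying $\mathbb Ew_P=1$ and $\mathbb Ew_Pw_{P'}\le2$.

On average over the colourings, we therefore have $\mathbb E\,\xi f\ge\mu^g/r_1$ and $\mathbb Ef^2=O(\mu^{2g})$. By the Cauchy–Schwarz inequality, some fixed choice of colourings gives correlation bounded away from zero. This $f$ is multilinear of degree $2g$ and is computable in polynomial time. ∎

## Appendix D Proof of Theorem 3.4

The estimator averages over regular graphs, in the spirit of [12, 15, 17]. Let $\Gamma$ be the union of $d$ independent uniform perfect matchings on $[t]$, conditioned to be simple and 3-edge-connected.

The conditioning event has probability bounded away from zero. Indeed, simplicity has a positive limiting probability, the simple model is contiguous to the uniform $d$-regular graph, and that graph is $d$-connected with high probability [23].

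Regard the nodes of $\Gamma$ as cells, and the edges of the $k$th matching as vertices of mode $k$. Cut the mode-1 edge at node $1$, and replace its two halves by the roots. Give the remaining vertices a uniform proper labelling. This defines a random pattern $H$. Put

$$f(\mathcal Y)=\mathbb E_H\prod_{e\in H}\frac{2\mathcal Y_e/\rho-1}{\theta}.$$

Every non-root label occurs twice, so $\mathbb E[f\mid z]=z_1(1)z_1(2)=2\xi$. It suffices to prove that $\mathbb Ef^2\le1+o(1)$.

Each factor has conditional second moment at most $\gamma=5/(\theta^2\rho)$. With $H'$ an independent copy of $H$,

$$\mathbb Ef^2\le\mathbb E\,\gamma^{|H\cap H'|}\le\mathbb E_H\sum_{T\subset H}\gamma^{|T|}\;\mathbb P(T\subset H').$$

Suppose that $T$ has $j\ge1$ cells and that $b$ edges of $\Gamma$ leave it. Then $T$ has at least $(dj+b)/2-1$ non-root vertices. Its number $i$ of internal links satisfies $(dj-b)/2-1\le i\le dj/2$.

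There are at most $t^j$ placements of $T$ on the nodes of $\Gamma'$. Since $(t-1)!!\ge(t/e)^{t/2}$, a placement respects the $i$ links with probability $O((e/t)^i)$. The required labels then match with probability $O(n^{1-(dj+b)/2})$. Therefore

$$\gamma^j\,\mathbb P(T\subset H')\le O(1)\,\Big(\gamma\,e^{d/2}\,t^{1-d/2}\,n^{-d/2}\Big)^j\,t^{1+b/2}\,n^{1-b/2}.$$

If the constant $K$ in the theorem is large enough, the expression in parentheses is at most $e^{-2}$.

The empty set contributes one. The set $T=H$ contributes $O(tne^{-2t})=o(1)$. Every other set has $b\ge3$, and is determined up to complementation by the edges that leave it. These sets together contribute at most

$$O(1)\sum_{b\ge3}(dt)^b\,t^{1+b/2}\,n^{1-b/2}=n^{-1/2+o(1)} .$$

Thus $\mathbb E(f-2\xi)^2\to0$, and the correlation tends to one. ∎
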